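\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\uu}{\mathbf u}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}

\title{On the Global Identifiability of Restricted Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the distribution of the visible units of a restricted Boltzmann machine identifies its parameters. A machine with $n$ visible and $m\ge1$ hidden binary units is generically identifiable, up to permuting the hidden units and exchanging their two states, if and only if $(m+1)(n+1)<2^n$ or $(n,m)=(3,1)$. Earlier results either left a finite but unspecified number of competing parameter values, or gave uniqueness for $m$ at most about $n/2$. The proof applies a Kruskal-type condition on three groups of variables to two hidden units at a time, and a monodromy argument carries the conclusion to any number of units. Consistency of maximum likelihood estimation follows. The same range of identifiability holds for noisy-OR networks and for a diagnostic classification model with independent attributes.
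\end{abstract}

\section{Introduction}

The restricted Boltzmann machine (RBM) is a basic latent variable model in machine learning. It was introduced by Smolensky \cite{Smo}, is the standard example of a product of experts \cite{Hinton}, and is the building block of deep belief networks \cite{HOT}. A survey of its mathematical theory is given in \cite{Mon}. The model has $n$ visible and $m$ hidden binary units, and the weights attached to a hidden unit are routinely read as a feature that the machine has learned.

Such a reading makes sense only if the weights are determined by the distribution of the visible units. The purpose of this paper is to decide, for every $n$ and $m$, whether they are. Two ambiguities are always present: hidden units can be permuted, and the two states of a hidden unit can be exchanged. Special parameter values can have further ambiguities \cite{BKMM}. The question is therefore whether almost every parameter value is determined up to the two obvious symmetries. Counting parameters shows that this requires $(m+1)(n+1)\le 2^n$.

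The existing results are of two kinds. The first kind concerns dimension. Cueto, Morton and Sturmfels \cite{CMS} conjectured that the model always has the dimension suggested by the parameter count, and proved this in many cases. Mont\'ufar and Morton \cite{MonMor} proved the conjecture, using a theorem of Catalisano, Geramita and Gimigliano \cite{CGG}. Hence, when $(m+1)(n+1)\le 2^n$, a generic distribution in the model comes from finitely many parameter values. This does not exclude several machines with different features and the same distribution. We shall see that such machines do exist for infinitely many $(n,m)$.

The second kind concerns uniqueness and rests on Kruskal's theorem \cite{Kruskal}. One writes the model as a latent class model, divides the observed variables into three groups, and checks a rank condition for each group. Allman, Matias and Rhodes \cite{AMR} developed this method for generic parameters. Fang, Liu and Ying \cite{FLY} used it for diagnostic classification models, whose class-specific probabilities are not generic, by checking the ranks through the Kronecker structure of the matrices involved. Oneto and Vannieuwenhoven \cite{OV} applied Kruskal's theorem to the $2^m$ latent classes of an RBM and obtained what is, to our knowledge, the best uniqueness result so far. For binary units it covers $m\le (n-1)/2$. No argument based on uniqueness of the expansion into $2^m$ classes can reach $m=n$, since every array of format $2\times\cdots\times2$ is a sum of $2^{n-1}$ arrays of rank one. The known sufficient and necessary conditions are thus exponentially far apart.

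We close this gap. Generic identifiability holds whenever $(m+1)(n+1)<2^n$. When equality holds it fails, except for the machine with three visible units and one hidden unit. With $20$ visible units, for instance, the range of uniqueness grows from $m\le 9$ to $m\le 49{,}931$, and no larger $m$ is possible.

Our starting point is the idea of \cite{FLY} that explicit rank conditions on three groups of items remain usable on structured sets of measure zero. We apply it to a pair of hidden units, which is a model with only four classes, and obtain a description of the pairs that can be degenerate. We then show that a second parameter value for a machine of any size would force a large family of degenerate pairs. The description rules this out.

The paper is arranged as follows. Section \ref{SecPre} defines the models and the notion of identifiability. Section \ref{SecId} states the main results and explains the reduction to pairs. Section \ref{SecEst} treats estimation, and Section \ref{SecDis} discusses related work and limitations. All proofs are in the appendices.

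\section{Preliminaries}\label{SecPre}

\subsection{Restricted Boltzmann machines and latent class models}

Let $X\in\{0,1\}^n$ be the visible vector and $\alpha\in\{0,1\}^m$ the hidden vector, with $m\geq1$. The parameter $\theta=(b,c,W)$ consists of $b\in\mathbb R^n$, $c\in\mathbb R^m$ and a real $m\times n$ matrix $W$ with rows $W_j$. The probability of $(x,\alpha)$ is proportional to $\exp(b\cdot x+c\cdot\alpha+\alpha^\top Wx)$. Summing over $\alpha$ gives
\begin{equation}\label{RBM}
P_\theta(x)\ \propto\ e^{b\cdot x}\prod_{j=1}^m\big(1+e^{c_j+W_j\cdot x}\big).
\end{equation}

It is convenient to allow complex parameters. A \emph{product function} is a function on $\{0,1\}^n$ of the form
$$u(x)=w_0\prod_{i=1}^n w_i^{x_i},\qquad w_0,\dots,w_n\in\C\setminus\{0\}.$$
We call $w_1,\dots,w_n$ its \emph{weights}. Product functions form a group $G$ of dimension $n+1$ under pointwise multiplication. The distribution \eqref{RBM} is a value of the map
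\begin{equation}\label{Phi}
\Phi(u_0,u_1,\dots,u_m)=u_0\prod_{j=1}^m(1+u_j),\qquad u_0,\dots,u_m\in G.
\end{equation}
Expanding \eqref{Phi} gives a sum of $2^m$ product functions, one for each value of $\alpha$. This is the representation of the machine as a latent class model.

For product functions $p_1,\dots,p_R$ and a set of variables $I\subset\{1,\dots,n\}$, we use the $T$-matrix of \cite{FLY}, with a different scaling of its columns. Thus $T_I$ has $2^{|I|}$ rows and $R$ columns, and its $r$th column is the Kronecker product of the vectors $(1,w_{ri})^\top$, $i\in I$, where $w_{ri}$ are the weights of $p_r$.

\subsection{Examples of models with the same structure}

The map \eqref{Phi} also describes the moments of some directed models.

\begin{example}[Reduced NC-RUM model with independent attributes]\label{ExRUM}
Let the attributes $\alpha_1,\dots,\alpha_m$ be independent, with $P(\alpha_j=1)=\pi_j\in(0,1)$. Given $\alpha$, let the responses $X_1,\dots,X_n$ be independent, with
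$$P(X_i=1\mid\alpha)=\phi_i\prod_{j=1}^m r_{ij}^{1-\alpha_j},\qquad 0<\phi_i<1,\quad 0<r_{ij}<1 .$$
This is the reduced NC-RUM model (see \cite{FLY}) in which every item involves every attribute. Its moments are
\begin{equation}\label{moments}
E\prod_{i=1}^n X_i^{x_i}=\prod_{i=1}^n\phi_i^{x_i}\prod_{j=1}^m\Big\{\pi_j+(1-\pi_j)\prod_{i=1}^n r_{ij}^{x_i}\Big\}.
\end{equation}
\end{example}

\begin{example}[Noisy-OR network]\label{ExOR}
Exchange the values $0$ and $1$ of all variables in Example \ref{ExRUM}. The result is the noisy-OR network with $m$ independent causes, $n$ findings, failure probabilities $r_{ij}$ and leak probabilities $1-\phi_i$.
\end{example}

\subsection{Identifiability of model parameters}

The distribution \eqref{RBM} is unchanged by a permutation of the hidden units. It is also unchanged by a \emph{flip} of unit $j$, which replaces $(b,c_j,W_j)$ by $(b+W_j,-c_j,-W_j)$. In \eqref{Phi} a flip replaces $(u_0,u_j)$ by $(u_0u_j,1/u_j)$. Two parameter values are \emph{equivalent} if they are related by permutations and flips.

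\begin{definition}\label{DefId}
A parameter value $\theta$ is identifiable if every $\theta'$ with $P_{\theta'}=P_\theta$ is equivalent to $\theta$. The machine is generically identifiable if almost every $\theta$ is identifiable.
\end{definition}

The competing value $\theta'$ is arbitrary. It need not be generic or close to $\theta$.

\section{On the identifiability of restricted Boltzmann machines}\label{SecId}

\subsection{Identifiability up to the parameter count}

Our main result covers machines of every size.

\begin{theorem}\label{ThmMain}
The restricted Boltzmann machine with $n$ visible and $m\ge1$ hidden units is generically identifiable if and only if
\begin{equation}\label{cond}
(m+1)(n+1)<2^n\qquad\text{or}\qquad (n,m)=(3,1).
\end{equation}
\end{theorem}

The inequality says that the number of parameters, $mn+m+n$, is smaller than the dimension $2^n-1$ of the probability simplex. A single spare dimension suffices. This extreme case is not rare: it occurs for the largest admissible $m$ whenever $n+1\geq5$ is prime.

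Sufficiency is proved in the following stronger form, which makes no use of positivity.

\begin{theorem}\label{ThmComplex}
Assume \eqref{cond}. There is a dense Zariski open set $O\subset G^m$ with the following property. If $(u_1,\dots,u_m)\in O$ and
$$\prod_{j=1}^m(1+u_j)=\chi\prod_{j=1}^m(1+u_j')$$
for some $\chi,u_1',\dots,u_m'\in G$, then, after reordering, $u_j'\in\{u_j,1/u_j\}$ for every $j$.
\end{theorem}

Theorem \ref{ThmComplex} applies to the moments \eqref{moments} as well.

\begin{corollary}\label{CorRUM}
Assume \eqref{cond}. In Examples \ref{ExRUM} and \ref{ExOR}, almost every value of $(\pi,\phi,r)$ is determined by the distribution of the responses, up to a permutation of the hidden variables.
\end{corollary}

No item in Corollary \ref{CorRUM} measures a single attribute, and there may be exponentially more attributes than items. In exchange, the attributes are independent and the conclusion is generic.

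\subsection{Nonidentifiability at and beyond the parameter count}

\begin{theorem}\label{ThmFail}
If $(m+1)(n+1)>2^n$, almost no parameter value is identifiable. If $(m+1)(n+1)=2^n$ and $n>3$, there is a nonempty open set of parameter values none of which is identifiable.
\end{theorem}

The first statement is a dimension count. The second concerns $n=7,15,31,\dots$, the smallest case being $(n,m)=(7,15)$. These machines are generically finite-to-one by \cite{CMS,MonMor}, so the theorem shows that finite identifiability does not imply uniqueness. The construction modifies the use of Hamming codes in \cite{CMS}.

\subsection{Reduction to pairs of hidden units}

We outline the proof of Theorem \ref{ThmComplex} for $n\ge5$. Let $h$ be a function on the cube that is orthogonal to all affine functions, and consider the critical points of
\begin{equation}\label{crit}
u\ \longmapsto\ \sum_x h(x)\log\{1+u(x)\}.
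\end{equation}
Suppose that a generic distribution comes from two machines. When \eqref{cond} holds, the model has a nonzero normal vector $h$ at this distribution, in logarithmic coordinates. Every hidden unit of both machines is then a critical point of \eqref{crit}. We show that $h$ may be taken generic. Nonidentifiability thus becomes a multiplicative relation among the finitely many critical points of a \emph{single} hidden unit, and this relation persists as $h$ varies.

As $h$ travels around loops, the critical points are permuted. If any pair of them can be carried to any other pair, no such relation can exist. The pairs with independent tangent spaces form a connected family, so it remains to show that pairs with dependent tangent spaces are too rare to occur for a generic $h$. This is where the three-group condition enters. The four classes $1,u,u',uu'$ of a pair have a $4\times4$ $T$-matrix on any two variables, and its determinant has a simple closed form. It confines the dependent partners of a given unit to a set of dimension three, whatever the value of $n$.

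The three groups need five variables. The one remaining case with $m\ge2$ is $(n,m)=(4,2)$, which is treated separately in Appendix \ref{App42}.

\section{Estimation via maximum likelihood}\label{SecEst}

The parameter space is not compact, and the likelihood need not attain its supremum. Neither fact obstructs consistency.

\begin{theorem}\label{ThmMLE}
Assume \eqref{cond}. For almost every $\theta$ the following holds. Let $\hat\theta_L$ be an estimator based on $L$ independent observations from $P_\theta$, whose log-likelihood is within $o(L)$ of the supremum over all parameter values. Then, almost surely, the distance from $\hat\theta_L$ to the set of values equivalent to $\theta$ tends to zero.
\end{theorem}

\section{Discussion}\label{SecDis}

We have characterized the generically identifiable binary RBMs. The results are generic, and the exceptional set is not described explicitly. We give no efficient algorithm for finding the parameters. Units with more than two states, which are allowed in \cite{OV}, are not considered.

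There are other results on closely related models. Gordon, Kant, Ma, Schulman and Staicu \cite{GKMSS} prove local identifiability, with few observed variables, for products of experts whose observed variables are conditionally identically distributed. Their parameters lie in a special subfamily of Example \ref{ExRUM}, to which our generic statement does not apply. Cueto, Tobis and Yu \cite{CTY} computed the degree and Newton polytope of the model with $(n,m)=(4,2)$. The size of the generic fiber enters their multiplicity formula, so this single case may also be accessible from their computer calculation. Our proof of it is independent.

Several geometric ideas used here have precedents. Comparing the tangent spaces of two decompositions is the basis of the theory of identifiability for mixtures \cite{CC,MasMel}. That theory relies on linear spans, which have no counterpart for the products \eqref{Phi}. The critical points of \eqref{crit} form a fiber of the Gauss map of a subvariety of a torus \cite{FK}. For subvarieties of abelian varieties, the degeneracy of the Gauss map is studied in \cite{Wei} and its monodromy in \cite{Kra}. Deducing double transitivity from the irreducibility of a variety of pairs goes back to the uniform position argument of Harris \cite{Harris}. The passage to the limit in Lemma \ref{LemFixed} follows \cite{MonMor}.

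\appendix
\section{Technical proofs}

Write $N=2^n$ and $d=n+1$. Let $\mF$ be the space of complex functions on $\{0,1\}^n$, with the bilinear pairing $\langle h,f\rangle=\sum_xh(x)f(x)$. Let $\mA$ and $\mQ$ be the subspaces of polynomials of degree at most one and at most two. The group $G$ is a closed subgroup of $(\C\setminus\{0\})^N$ with Lie algebra $\mA$. ``Generic'' means outside a proper Zariski closed set.

If $1+u$ has no zero, put $s_u=u/(1+u)$. The derivative of $\log(1+u)$ in the direction $a\in\mA$ is $s_ua$, and that of $s_u$ is $s_u(1-s_u)a$. Define
$$V_u=(\mA+s_u\mA)/\mA\ \subset\ \mF/\mA .$$
Since $s_{1/u}=1-s_u$, we have $V_{1/u}=V_u$. For a function $f$ without zeros, let $[f]$ be the collection of monomials $\prod_xf(x)^{k(x)}$, where $k$ runs over the integer vectors orthogonal to $\mA$. It is unchanged when $f$ is multiplied by a product function.

We use two published results.

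\begin{lemma}[Kruskal \cite{Kruskal}; see \cite{LP} for arbitrary fields]\label{LemKruskal}
Let three matrices have columns $\xi_r$, $\eta_r$ and $\zeta_r$, $r=1,\dots,R$. Suppose that any $k_1$, $k_2$ and $k_3$ of their columns, respectively, are linearly independent, where $k_l\le R$ and $k_1+k_2+k_3\ge2R+2$. Then every expression of $\sum_r\xi_r\otimes\eta_r\otimes\zeta_r$ as a sum of $R$ arrays of rank one has the same terms, up to order.
\end{lemma}

\begin{lemma}[Catalisano, Geramita and Gimigliano \cite{CGG}]\label{LemCGG}
If $n\ge5$ and $Rd\le N$, then $p_1\mA+\cdots+p_R\mA$ is a direct sum for generic $p_1,\dots,p_R\in G$.
\end{lemma}

Lemma \ref{LemCGG} is the statement of \cite{CGG} expressed through Terracini's lemma, $p\mA$ being the tangent space at $p$ to the arrays of rank one. The next lemma is a first-order version of the three-group condition. No novelty is claimed for it.

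\begin{lemma}\label{LemThree}
Let $p_1,\dots,p_R\in G$ with $R\ge2$. Suppose that the variables are partitioned into $I_1,I_2,I_3$ so that $T_{I_1}$ and $T_{I_2}$ have full column rank and the columns of $T_{I_3}$ are distinct. Then $p_1\mA+\cdots+p_R\mA$ is a direct sum.
\end{lemma}

\begin{proof}
Write $p_r=\xi_r\otimes\eta_r\otimes\zeta_r$ according to the partition. Distinct columns of $T_{I_3}$ are not proportional, since their first entries equal one. A relation $\sum_rp_ra_r=0$ with $a_r\in\mA$ takes the form
$$\sum_r\big(\dot\xi_r\otimes\eta_r\otimes\zeta_r+\xi_r\otimes\dot\eta_r\otimes\zeta_r+\xi_r\otimes\eta_r\otimes\dot\zeta_r\big)=0,$$
where the $r$th summand is $p_ra_r$. Fix $r\ne t$. Take any linear forms with $\varphi(\xi_l)=\delta_{rl}$ and $\psi(\eta_l)=\delta_{tl}$ for all $l$. Applying $\varphi\otimes\psi$ gives $\varphi(\dot\xi_t)\zeta_t+\psi(\dot\eta_r)\zeta_r=0$, so both coefficients vanish. As $r\neq t$ and $\varphi$ vary, the forms $\varphi$ span the annihilator of $\xi_t$. Hence $\dot\xi_t$ is a multiple of $\xi_t$. Likewise $\dot\eta_r$ is a multiple of $\eta_r$. Therefore $p_ra_r=\xi_r\otimes\eta_r\otimes\zeta_r'$ for some $\zeta_r'$. The $\xi_r$ are independent, so every $p_ra_r$ is zero.
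\end{proof}

Suppose that $n\ge3$ and no weight of $u$ equals one. Lemmas \ref{LemKruskal} and \ref{LemThree} with $R=2$ give the following two facts.
\begin{enumerate}
\item[K1] The only expression of $1+u$ as a sum of two product functions is the given one.
\item[K2] The sum $\mA+u\mA$ is direct. If $1+u$ has no zero, then $\mA+s_u\mA$ is direct as well, so $\dim V_u=d$ and the map $u\mapsto[1+u]$ has injective differential at $u$.
\end{enumerate}

For $w\neq0$ put $\gamma(w)=(1-w)^2/w=w+w^{-1}-2$.

\begin{lemma}\label{LemFour}
Let $n\ge5$, and let $u,u'\in G$ have weights $w_i,w_i'$, none equal to one. Put $\kappa_i=\gamma(w_i)/\gamma(w_i')$. Suppose that no $n-1$ of the $\kappa_i$ coincide, and that no $n-2$ of them equal one. Then $\mA+u\mA+u'\mA+uu'\mA$ is a direct sum.
\end{lemma}

\begin{proof}
Consider the four classes $1,u,u',uu'$. Expanding the determinant gives
$$\det T_{\{i,k\}}=\pm\, w_iw_i'w_kw_k'\,\big\{\gamma(w_i)\gamma(w_k')-\gamma(w_k)\gamma(w_i')\big\}.$$
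Thus $T_{\{i,k\}}$ is nonsingular if $\kappa_i\ne\kappa_k$. If $\kappa_l\ne1$, then $w_l'\ne w_l^{\pm1}$, so the four columns of $T_{\{l\}}$ are distinct.

Choose $l$ with $\kappa_l\ne1$. If some value occurs $n-2$ times among the $\kappa_i$, it differs from one, and we choose $l$ among its occurrences. No value then occurs more than $n-3$ times among the other $n-1\ge4$ indices. These indices therefore contain two disjoint pairs $I_1,I_2$, each with unequal values of $\kappa$. Put all remaining variables in $I_3$ and apply Lemma \ref{LemThree}.
\end{proof}

From now until the end of the proof of Theorem \ref{ThmComplex}, let $U\subset G$ be the set of $u$ such that $1+u$ has no zero and the numbers $w_i+w_i^{-1}$, $1\le i\le n$, are distinct and lie outside $\{-2,-1,2\}$. It is dense, Zariski open and stable under $u\mapsto1/u$.

\begin{lemma}\label{LemSecond}
Let $n\ge5$, $u\in U$ and $s=s_u$. The space of $q\in\mQ$ with $s(1-s)q\in\mA+s\mA$ has dimension at most one.
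\end{lemma}

\begin{proof}
Elements of $\mA+s\mA$ have the form $(a+ub)/(1+u)$ with $a,b\in\mA$, and $s(1-s)=u/(1+u)^2$. The condition thus reads $q=a+b+u^{-1}a+ub$. It suffices to show that the pairs $(a,b)$ with $u^{-1}a+ub\in\mQ$ form a space of dimension at most one.

If $b=b_0+\sum_ib_ix_i$, the coefficient of $\prod_{i\in A}x_i$ in the multilinear expansion of $ub$ is
$$w_0\prod_{i\in A}(w_i-1)\Big(b_0+\sum_{i\in A}\frac{b_iw_i}{w_i-1}\Big).$$
The same formula with $1/w_i$ in place of $w_i$ applies to $u^{-1}a$. Let $y$ be the indicator of the complement of $A$, and put $\rho_i=-1/w_i\notin\{0,1\}$. The vanishing of the coefficients with $|A|\ge3$ implies, since $n\ge5$, that
$$\tilde a(y)+\tilde b(y)\prod_i\rho_i^{y_i}=0\qquad\text{whenever }\textstyle\sum_iy_i\le2 .$$
Here $\tilde a,\tilde b$ are affine functions of $y$, obtained from $a,b$ by invertible linear maps. Write $\tilde b=\beta_0+\sum_i\beta_iy_i$ and $\beta_i'=\beta_i\rho_i/(\rho_i-1)$. The second difference at $y=0$ in the directions $i\ne k$ gives $\beta_0+\beta_i'+\beta_k'=0$. Hence every $\beta_i'$ equals $-\beta_0/2$. So $\beta_0$ determines $\tilde b$, and the equations with $\sum_iy_i\le1$ then determine $\tilde a$.
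\end{proof}

The following lemma is the main estimate on pairs of hidden units.

\begin{lemma}\label{LemPairs}
Let $n\ge5$, $u'\in U$ and $1\le e\le d$. The locally closed set
$$F=\{u\in U\setminus\{u',1/u'\}:\ \dim(V_u\cap V_{u'})=e\}$$
is empty or has dimension less than $d-e$.
\end{lemma}

\begin{proof}
Suppose that $F$ is nonempty and $k=\dim F\ge d-e$. Write $s=s_u$ and $s'=s_{u'}$.

\emph{The case $e=d$.} Take $u\in F$, so that $V_u=V_{u'}$. Let $a'\in\{x_i,1-x_i\}$ be the indicator of a facet of the cube, and write $s'a'=a+sb$ with $a,b\in\mA$. On the opposite facet $a+sb=0$, so $a$ and $b$ vanish there by K2. Hence $a$ and $b$ are constant on the facet $a'=1$, and $s'$ is a nonconstant affine function of $s$ on it. This means that $u'=M(u)$ on the facet, for a M\"obius transformation $M$ with $M(-1)=-1$.

Let $x_l$ be a coordinate that is free on the facet. Then $M(w_lz)=w_l'M(z)$ for at least three values of $z$, because the weights of $u$ are distinct and differ from one. So the identity holds for all $z$, and $M$ preserves the set $\{0,\infty\}$ of fixed points of these two multiplications. Therefore $M(z)=z^{\pm1}$. Any two facets share a free coordinate, and $w_l\ne1/w_l$, so the sign is the same on all facets. Thus $u'=u^{\pm1}$, a contradiction.

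\emph{A bound on $k$.} A relation $a+sb+s'b'=0$, multiplied by $(1+u)(1+u')$, becomes
$$a+u(a+b)+u'(a+b')+uu'(a+b+b')=0 .$$
By Lemma \ref{LemFour}, $F$ lies in the set $B$ of those $u$ for which $n-1$ of the $\kappa_i$ coincide or $n-2$ of them equal one. The value of $\kappa_i$ determines $w_i$ up to two choices, and $w_0$ is unrestricted. Hence $\dim B\le3$, and each irreducible component of $B$ is stable under multiplication by nonzero constants. In particular $k\le3$.

\emph{The case $k=3$.} Now $F$ contains an open subset of a component of $B$. So there are $u\in F$ and distinct constants $t_1,t_2,t_3$ with $t_lu\in F$. For the pair $(u,u^2)$ the numbers $\kappa_i=1/(w_i+w_i^{-1}+2)$ are distinct. Lemma \ref{LemFour} shows that $\mA+u\mA+u^2\mA+u^3\mA$ is direct. After multiplication by $\prod_l(1+t_lz)$, the four functions $1$ and $t_lz/(1+t_lz)$ form a basis of the polynomials of degree at most three in $z$. It follows that $V_{t_1u}+V_{t_2u}+V_{t_3u}$ is direct. Each summand meets $V_{u'}$ in dimension $e$, so $3e\le d$. This contradicts $e\ge d-3$ and $d\ge6$.

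\emph{The case $1\le d-e\le k\le2$.} Let $u$ be a smooth point of $F$ of local dimension $k$, with tangent space $K\subset\mA$. The space
$$E=\{a\in\mA:\ sa\in\mA+s'\mA\}$$
has constant dimension $e$ along $F$. So each $a\in E$ extends to a local holomorphic section. Differentiating in a direction $b\in K$ gives $s(1-s)ab+s\dot a\in\mA+s'\mA$ for some $\dot a\in\mA$. Thus $a\mapsto s(1-s)ab$ maps $E$ into $(\mA+s\mA+s'\mA)/(\mA+s\mA)$, which has dimension $d-e$. By Lemma \ref{LemSecond},
\begin{equation}\label{ineq}
e\le(d-e)+1+\dim\{a\in\mA:\ ab=0\}.
\end{equation}

An affine subspace of codimension $c$ contains at most $2^{n-c}$ vertices of the cube. If $ab=0$ with $a,b\ne0$, the zero sets of $a$ and $b$ are therefore complementary halves of the cube, and each spans a hyperplane. So the last term of \eqref{ineq} is at most one for $b\ne0$, and it is zero unless $b$ lies on one of finitely many lines. If $d-e=1$, then \eqref{ineq} gives $d-1\le3$. If $d-e=2$, then $k=2$, so $b$ can be chosen off these lines, and \eqref{ineq} gives $d-2\le3$. Both contradict $d\ge6$.
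\end{proof}

The next two lemmas show that the normal vectors of the model are generic.

\begin{lemma}\label{LemRes}
Let $\K$ be a finitely generated field over $\C$. Let $h_x,f_x\in\K$ be indexed by a finite set, with $h\neq0$ and all $f_x\ne0$, and suppose that $\sum_xh_x\,d\log f_x=0$. Let $\K_0$ be the field generated over $\C$ by the ratios of the $h_x$. Let $k$ be an integer vector orthogonal to every integer vector $\nu$ with $\sum_x\nu_xh_x=0$. Then $\prod_xf_x^{k_x}$ is algebraic over $\K_0$.
\end{lemma}

\begin{proof}
Rescale $h$ so that its entries lie in $\K_0$. Suppose that $f=\prod_xf_x^{k_x}$ is transcendental over $\K_0$. Extend $f$ to a transcendence basis, and adjoin the other members of the basis to $\K_0$ to obtain a field $\K_1$. Then $\K$ is a function field in one variable over $\K_1$, and $f$ has a zero at some place. Let $\nu_x$ be the order of $f_x$ at that place. Taking the residue of $\sum_xh_x\,d\log f_x=0$ gives $\sum_xh_x\nu_x=0$. So the order $\sum_xk_x\nu_x$ of $f$ is zero, a contradiction.
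\end{proof}

Let $U_k\subset U^k$ be the Zariski open set on which $V_{u_1}+\cdots+V_{u_k}$ is direct. For $\uu\in U_m$ put $L(\uu)=\mA+\sum_js_{u_j}\mA$.

\begin{lemma}\label{LemFixed}
If $n\ge5$ and $(m+1)d<N$, then $U_m$ is nonempty and $\bigcap_{\uu\in U_m}L(\uu)=\mA$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemCGG}, after division by one of the product functions, the sum $M(\uu)=\mA+\sum_ju_j\mA$ is direct for generic $\uu$. Since $s_{tu}/t\to u$ as $t\to0$, we have $t\uu\in U_m$ for small $t\ne0$, and $L(t\uu)$ converges to $M(\uu)$. It therefore suffices to prove that $S=\mA$, where $S$ is the space of functions that lie in $M(\uu)$ for generic $\uu$.

Regard $\mF$ as the space of multilinear polynomials. A substitution $x_i\mapsto\beta+\beta'x_i$ with $\beta'\neq0$ acts linearly on one tensor factor and preserves $\mA$. It maps a generic product function to a generic product function, and it maps their tangent spaces accordingly. So it preserves $S$, as do permutations of the variables. By the dilations, $S$ is spanned by monomials. By the translations, it contains the divisors of each of its monomials. Thus $S\ne\mA$ implies $\mQ\subset S$.

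Suppose that $\mQ\subset S$. Multiplying by a product function and using symmetry, we find that
$$p_j\mQ\subset M:=p_0\mA+\cdots+p_m\mA\qquad(0\le j\le m)$$
for generic $p_0,\dots,p_m\in G$. The space $M$ is spanned by the vectors $p_ja$ with $a\in\mA$. Their derivatives with respect to the $p_j$ lie in $p_j\mQ\subset M$. Hence $M$ is locally constant. It then contains an open set of product functions, and these span $\mF$. This contradicts $(m+1)d<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmComplex}]
The case $m=1$ is K1. If $m\ge2$, then \eqref{cond} forces $n\ge5$ or $(n,m)=(4,2)$. The latter case is proved in Appendix \ref{App42}, so we assume $n\ge5$ and $m\geq2$.

Let $H=\mA^\perp$, of dimension $D=N-d$. Call $u\in U$ \emph{critical} for $h\in H$ if $h$ annihilates $V_u$. For $1\le k\le m$ let
$$J_k=\{(\uu,h)\in U_k\times H:\ u_1,\dots,u_k\text{ are critical for }h\}.$$
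This is a vector bundle of rank $D-kd$ over $U_k$, so it is smooth and irreducible of dimension $D$. Let $\pi_k:J_k\to H$ be the projection. Note that $U_1=U$ by K2.

\emph{Step 1: $\pi_m$ is dominant.} On $J_m$ we have $\sum_xh(x)\,d\log\{1+u_j(x)\}=0$ for each $j$. By Lemma \ref{LemFixed}, an integer vector $\nu$ satisfies $\langle h,\nu\rangle=0$ identically on $J_m$ only if $\nu\in\mA$. Lemma \ref{LemRes}, applied to the function field of $J_m$, shows that $[1+u_j]$ is algebraic over $\C(h)$. By K2 so is $u_j$. Thus $\pi_m$ is generically finite, and it is dominant because $\dim J_m=\dim H$. It follows that $\pi_1$ is also dominant and generically finite.

\emph{Step 2: double transitivity.} Fix $e\ge1$. By Lemma \ref{LemPairs}, the pairs $(u,u')\in U^2$ with $u\ne u'^{\,\pm1}$ and $\dim(V_u\cap V_{u'})=e$ form a set of dimension less than $2d-e$. For each pair, the $h$ for which both members are critical form a space of dimension $D-2d+e$. All such $h$ therefore lie in a proper subvariety of $H$. Choose a dense Zariski open set $H^\circ\subset H$ that avoids these subvarieties and over which $\pi_1$ is a finite unramified covering.

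For $h\in H^\circ$, group the critical points into classes $\{u,1/u\}$, and let $\delta$ be the number of classes. By Step 1, $\delta\ge m\ge2$. The triples $(u,u',h)$ with $h\in H^\circ$ and with $u,u'$ critical and in different classes form exactly the set $\pi_2^{-1}(H^\circ)$. This is a Zariski open subset of the irreducible variety $J_2$, hence connected. So the monodromy action of the fundamental group of $H^\circ$ on the $\delta$ classes is doubly transitive.

\emph{Step 3: there are no relations.} On a ball $\Delta\subset H^\circ$ choose holomorphic representatives $u^{(1)}(h),\dots,u^{(\delta)}(h)$ of the classes. Let $\omega_i$ be the one-form $d\log(1+u^{(i)})$ with values in $\mF/\mA$. It does not depend on the choice of representative. The map $h\mapsto u^{(i)}(h)$ is a local inverse of $\pi_1$ followed by a bundle projection, so it is a submersion. Hence the image of $\omega_i$ at $h$ is $V_{u^{(i)}(h)}$, and in particular $\omega_1\ne\omega_2$. Consider
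$$\mathcal R=\Big\{\eta\in\C^\delta:\ \sum_i\eta_i=0,\ \ \sum_i\eta_i\omega_i=0\text{ on }\Delta\Big\}.$$
By analytic continuation, $\mathcal R$ is stable under monodromy. A doubly transitive group acts irreducibly on the vectors with sum zero, and $(1,-1,0,\dots,0)\notin\mathcal R$. Therefore $\mathcal R=0$.

Call $h\in H$ \emph{good} if the following holds: whenever $u_1,\dots,u_m,u_1',\dots,u_m'$ are critical for $h$ and $\prod_j(1+u_j)/\prod_j(1+u_j')\in G$, the two lists have the same classes with the same multiplicities. If $h\in\Delta$ is not good, then
$$\prod_i\{1+u^{(i)}(h)\}^{\eta_i}\in G$$
for one of finitely many nonzero integer vectors $\eta$ with sum zero. Since $\mathcal R=0$, each such condition defines a proper analytic subset of $\Delta$. The set of $h$ that are not good is thus of measure zero. It is constructible, so it lies in a proper subvariety of $H$. By Step 1, there is a dense Zariski open set $U^*\subset U_m$ such that each $\uu\in U^*$ has a good $h$ annihilating $L(\uu)$.

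\emph{Step 4: comparison of two machines.} Let $Y$ be the Zariski closure of $\Phi(G^{m+1})$. At a point of $G\times U_m$, the image of $d\log\Phi$ is $L(\uu)$. Hence $\dim Y=(m+1)d$. Let $Y_0$ be the union of the singular locus of $Y$ and the closure of the image of $G^{m+1}\setminus(G\times U^*)$. It is a proper closed subset of $Y$.

Suppose that $\Phi(u_0,\uu)=\Phi(u_0',\uu')=y\notin Y_0$. Then $\uu,\uu'\in U^*$, and $yL(\uu)$ and $yL(\uu')$ both equal the tangent space of $Y$ at $y$. So $L(\uu)=L(\uu')$. Take a good $h$ annihilating this space. All the $u_j$ and $u_j'$ are critical for $h$, so the two lists have the same classes. The property just proved for $(u_0,\uu)$ does not depend on $u_0$. We may therefore take $O$ to be the projection to $G^m$ of $\Phi^{-1}(Y\setminus Y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFail}]
Suppose first that $(m+1)d>N$. The analytic map $\theta\mapsto P_\theta$ has its maximal rank on an open set of full measure, and this rank is less than the number of parameters. By the constant rank theorem, the fiber through each point of that set is infinite. An equivalence class is finite, which proves the first statement.

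Now let $(m+1)d=N$ and $n>3$. Then $n+1$ is a power of two and $n\ge7$. The Hamming code $\mathcal C\ni0$ has $m+1$ words, and the balls $B(z)$ of radius one around them partition the cube. Each ball is an affine basis of $\mathbb R^n$. Index the hidden units by $z\in\mathcal C\setminus\{0\}$. For a list $\ell=(\ell_0,(\ell_z))$ of real affine functions, put
$$\Psi(\ell)=\ell_0+\sum_{z\ne0}\log(1+e^{\ell_z}),\qquad\Psi_\infty(\ell)=\ell_0+\sum_{z\ne0}\max(\ell_z,0).$$
Both are maps between real spaces of dimension $N$. Dropping the constant term of $\ell_0$ gives a parameter value $\theta$, and $P_\theta\propto e^{\Psi(\ell)}$.

Let $y=(1,0,\dots,0)\in B(0)$. Each of the $n-1$ vertices of weight two adjacent to $y$ lies in the ball of a codeword of weight three. So $(n-1)/2\geq3$ codewords are at distance two from $y$. Choose two of them, $z'$ and $z''$. Define
$$\ell_z^*(x)=2-\sum_i\beta_{zi}|x_i-z_i|,$$
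where $\beta_{zi}=1$ if $z\in\{z',z''\}$ and $z_i\ne y_i$, and $\beta_{zi}=3/2$ otherwise. On the cube $\ell_z^*$ is affine. It is positive on $B(z)$ and negative elsewhere, except that $\ell^*_{z'}(y)=\ell^*_{z''}(y)=0$.

For small $|t|$, let $\ell(t)$ have $\ell_0=tx_1$ and $\ell_z=\ell_z^*-tx_1$. Then $\Psi_\infty(\ell(t))$ equals $\ell_z^*$ on $B(z)$ for $z\ne0$, and vanishes on $B(0)\setminus\{y\}$. At $y$ it equals $t+2\max(-t,0)=|t|$. Fix a small $t>0$. The points $\ell^\pm=\ell(\pm t)$ have the same image under $\Psi_\infty$.

No $\ell^\pm_z$ vanishes at a vertex, so $\Psi_\infty$ is linear on small closed balls $\mathcal N^\pm$ around $\ell^\pm$. Both linear maps are invertible. Indeed, let $(a_0,(a_z))$ be in the kernel. Restriction to $B(z)$ gives $a_z=-a_0$, and $a_0$ vanishes on $B(0)\setminus\{y\}$. At $y$ we obtain $a_0(y)=0$ for $\ell^+$, and $a_0(y)-2a_0(y)=0$ for $\ell^-$. Hence $a_0=0$ in both cases.

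As $\tau\to\infty$, the maps $\ell\mapsto\Psi(\tau\ell)/\tau$ converge to $\Psi_\infty$ on $\mathcal N^\pm$, uniformly together with their derivatives. For large $\tau$, the inverse function theorem shows that $\Psi(\tau\mathcal N^+)$ and $\Psi(\tau\mathcal N^-)$ contain a common open ball. Its preimage in the interior of $\tau\mathcal N^+$ gives a nonempty open set of parameter values, each with the same distribution as a value coming from $\tau\mathcal N^-$.

These two values are not equivalent. Equivalence preserves the collection of bipartitions of the cube defined by the signs of the $\ell_z$. On $\mathcal N^+$ the smaller side of every bipartition has $n+1$ vertices. On $\mathcal N^-$ two of the smaller sides have $n+2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If \eqref{cond} fails, apply Theorem \ref{ThmFail}. Suppose that it holds, and put $u_j=e^{c_j+W_j\cdot x}$. A nonzero polynomial vanishes only on a null subset of the positive orthant, so $\uu\in O$ for almost every $\theta$. If $P_{\theta'}=P_\theta$, Theorem \ref{ThmComplex} shows that $(c',W')=(c,W)$ after permutations and flips of $\theta'$. Then $b'=b$ by \eqref{RBM}.
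\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRUM}]
The function \eqref{moments} is $\Phi(u_0,\uu)$, with $u_j=\pi_j^{-1}(1-\pi_j)\prod_ir_{ij}^{x_i}$ and $u_0=\prod_j\pi_j\prod_i\phi_i^{x_i}$. For almost every parameter value, $\uu\in O$. Theorem \ref{ThmComplex} then determines the $u_j$ up to order and inversion. Inversion is excluded by $r_{ij}<1$. This determines $\pi$ and $r$, and then $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMLE}]
Let $\hat P_L$ be the empirical distribution. By assumption,
$$\mathrm{KL}(\hat P_L\,\|\,P_{\hat\theta_L})\le\mathrm{KL}(\hat P_L\,\|\,P_\theta)+o(1),$$
and the right side tends to zero almost surely. Pinsker's inequality gives $P_{\hat\theta_L}\to P_\theta$.

Write $P_\theta=\Phi(u_0,\uu)$, and let $Y$ be the Zariski closure of the image of $\Phi$. By Theorem \ref{ThmComplex}, $\Phi$ is generically finite. So for almost every $\theta$ we have $\uu\in O$, the differential of $\Phi$ is injective at $(u_0,\uu)$, and $P_\theta$ is a smooth point of $Y$. These conditions do not depend on $u_0$. Then $\Phi$ maps a neighborhood of $(u_0,\uu)$ in $G\times O$ homeomorphically onto a neighborhood of $P_\theta$ in $Y$. For large $L$, the distribution $P_{\hat\theta_L}$ has a preimage in this neighborhood, and these preimages converge to $(u_0,\uu)$. By Theorem \ref{ThmComplex}, they are equivalent to the parameters given by $\hat\theta_L$.
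\end{proof}

\section{The machine with four visible and two hidden units}\label{App42}

We prove Theorem \ref{ThmComplex} for $(n,m)=(4,2)$. The idea is to follow a second solution as one weight of the machine tends to one.

In this appendix $x$ ranges over $\{0,1\}^3$, and $\mF_3$ and $\mA_3$ denote the functions and the affine functions on this cube. Write the hidden units as $u_1=\lambda^{x_4}u(x)$ and $u_2=\mu^{x_4}v(x)$, where $u,v$ are product functions of $x$. Put $L=\mA+s_{u_1}\mA+s_{u_2}\mA$.

\medskip
\noindent\emph{Step 1: the normal vector at $\mu=1$.} By K2, $\mA_3+s_v\mA_3=\mF_3$ for generic $v$. At $\mu=1$ we therefore have
$$L=\mF_3\oplus x_4(S+\C s_v),\qquad S=\C+\C s_{\lambda u}+(s_{\lambda u}-s_u)\mA_3 .$$
Multiplication by $(1+u)(1+\lambda u)/u=u^{-1}+1+\lambda+\lambda u$ maps $S$ onto $M_u=\mA_3+\C u+\C u^{-1}$.

Let $\sigma=\prod_{i\in A}(-1)^{x_i}$ with $A\ne\emptyset$. We claim that $u$, $u^{-1}$ and $\sigma u$ are independent modulo $\mA_3$ for generic $u$. The coefficients of $x_2x_3$, $x_1x_3$, $x_1x_2$ and $x_1x_2x_3$ in $u$ are proportional to $(y_1,y_2,y_3,1)$, where $y_i=1/(w_i-1)$. Replacing $w_i$ by $1/w_i$ changes $y_i$ by $-(w_i+1)/(w_i-1)$. Replacing it by $-w_i$ changes $y_i$ by $-2w_i/(w_i^2-1)$. Dependence would thus require the three numbers $2w_i/(w_i+1)^2$ for $i\in A$, and $0$ for $i\notin A$, to coincide. This proves the claim. In particular $\dim S=6$.

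The functions $s_v$ span $\mF_3$ as $v$ varies, since $s_{tv}/t\to v$. So $S+\C s_v$ has dimension $7$, and $L$ has dimension $15$, at a generic point with $\mu=1$. Let $g\ne0$ be orthogonal to $S+\C s_v$, with entries in $\C(\lambda,u,v)$, the field of rational functions of the nine parameters. Then $\langle g,1\rangle=0$. We claim that
\begin{equation}\label{nondeg}
\langle g,f\rangle\ne0\quad\text{for every nonconstant function }f:\{0,1\}^3\to\C .
\end{equation}
Suppose that $\langle g,f\rangle=0$. Then $f\in S$ for generic $(\lambda,u)$, for otherwise all the $s_v$ would lie in $S+\C f$. The space of functions lying in $S$ for generic $(\lambda,u)$ is stable under the reflections $x_i\mapsto1-x_i$. If it contains a nonconstant function, it therefore contains some $\sigma$ as above. Then $\sigma\cdot(u^{-1}+1+\lambda+\lambda u)\in M_u$ for generic $(\lambda,u)$. Varying $\lambda$, and rescaling $u$, which does not change $M_u$, gives $\sigma u\in M_u$. This contradicts the previous claim and proves \eqref{nondeg}.

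\medskip
\noindent\emph{Step 2: expansion of a second solution.} Let $\K$ be the algebraic closure of $\C(\lambda,u,v)$, and let $\mathbb F$ be the field of Puiseux series in $\varepsilon=\mu-1$ over $\K$. For $f\in\mathbb F\setminus\{0\}$, write $\ord f$ for its order and $\lc f$ for its leading coefficient. Write $\bar f$ for its value at $\varepsilon=0$, which is $\infty$ if $\ord f<0$.

The pairs $(u_1,u_2)$ for which the conclusion of Theorem \ref{ThmComplex} fails form a constructible set. Suppose that it is dense. Since $\mathbb F$ is algebraically closed, there are then product functions $\chi,u_1',u_2'$ over $\mathbb F$ with
\begin{equation}\label{second}
(1+u_1)(1+u_2)=\chi\,(1+u_1')(1+u_2'),
\end{equation}
and $(u_1',u_2')$ is not obtained from $(u_1,u_2)$ by reordering and inversion. The derivations with respect to the ten parameters act on $\mathbb F$. Differentiating \eqref{second} gives $L\subset\mA+s_{u_1'}\mA+s_{u_2'}\mA$, and equality holds because $\dim L=15$. By Step 1 there is a vector $h$ orthogonal to $L$, regular at $\varepsilon=0$, with $\bar h(x,1)=g(x)$ and $\bar h(x,0)=-g(x)$.

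Let $\lambda_*^{x_4}u_*(x)$ be any one of $u_1,u_1',u_2'$, and put
$$A=1+u_*,\qquad R=\frac{1+\lambda_*u_*}{1+u_*},\qquad r=\frac{R}{R(0)} .$$
For each of the above derivations $\partial$, we have
$$\sum_x\big\{h(x,0)\,\partial\log A(x)+h(x,1)\,\partial\log(AR)(x)\big\}=0 .$$
For $\partial=\varepsilon\,\partial/\partial\varepsilon$, the constant term of this identity is $\langle g,\ord R\rangle=0$. By \eqref{nondeg}, $\ord R$ is constant, so all values of $\bar r$ are finite and nonzero. For the other nine derivations, the constant terms give $\sum_xg(x)\,d\log\bar r(x)=0$.

Let $\K_0$ be the algebraic closure in $\K$ of the field generated by the ratios of the $g(x)$. Its transcendence degree over $\C$ is at most $6$, because $\langle g,1\rangle=0$. Lemma \ref{LemRes} and \eqref{nondeg} show that all values of $\bar r$ lie in $\K_0$.

If $\bar r$ is not constant, then $\lambda_*\ne1$. In that case put $p=\lambda_*/R(0)$ and $q=1/R(0)$. Direct calculation gives
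\begin{equation}\label{pq}
A=\frac{q-p}{r-p},\qquad u_*=-\frac{r-q}{r-p},\qquad s_{u_*}=\frac{r-q}{p-q},\qquad s_{\lambda_*u_*}=\frac pr\,s_{u_*},\qquad\lambda_*=\frac pq .
\end{equation}
Inverting the unit exchanges $p$ and $q$, and leaves $r$ and $[A]$ unchanged. Write $r_1,p_1,q_1$ for the quantities belonging to $u_1$. They do not involve $\varepsilon$.

\medskip
\noindent\emph{Step 3: the ratio $r_1$ determines the unit $u_1$.} On a face $x_3=c$, consider the quadratic polynomials
$$F_1(z)=\{z-r(0,0,c)\}\{z-r(1,1,c)\},\qquad F_2(z)=\{z-r(0,1,c)\}\{z-r(1,0,c)\}.$$
Since $u_*$ is a product function, \eqref{pq} gives $F_1(p)F_2(q)=F_1(q)F_2(p)$. As $p\neq q$, the polynomials $F_1$, $F_2$ and $(z-p)(z-q)$ are linearly dependent.

For $r=r_1$, the eight values of $r$ are distinct, so $F_1$ and $F_2$ span a pencil. Regard its members as binary forms and use the coordinate $\zeta=-(z-q_1)/(z-p_1)$, which takes $r_1(x)$ to $u(x)$. The pencil is then spanned by $\zeta$ and $\zeta^2+u(0,0,c)u(1,1,c)$. The pencils for $c=0$ and $c=1$ differ, because $w_3^2\ne1$. They therefore meet only in the multiples of $(z-p_1)(z-q_1)$.

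This has two consequences. First, $p_1$ and $q_1$ lie in $\K_0$, and by \eqref{pq} so do $\lambda$ and the parameters of $u$. Second, suppose that a unit has $\bar r=r_1$. Normalize $(z-p)(z-q)$ by a power of $\varepsilon$ and set $\varepsilon=0$. The result lies in both pencils, so $\{\bar p,\bar q\}=\{p_1,q_1\}$. By \eqref{pq}, the unit or its inverse tends to $u_1$.

\medskip
\noindent\emph{Step 4: if $\bar r$ is not constant, then $[\lc A]$ has transcendence degree at most one over $\K_0$.} If $\bar p$ is not a value of $\bar r$, then by \eqref{pq} $\lc A$ is proportional to $1/(\bar r-\bar p)$, or is constant when $\bar p=\infty$. The assertion follows. The same argument applies to $\bar q$, after inverting the unit. So assume that $\bar p$ and $\bar q$ are both values of $\bar r$. They are then nonzero elements of $\K_0$.

The vector $h$ annihilates the functions that equal $(s_{u_*}a,\ s_{\lambda_*u_*}a)$ on the facets $x_4=0,1$, for $a\in\mA_3$, and also the function $(0,\ s_{\lambda_*u_*})$. Multiply these by $p-q$, use \eqref{pq} and set $\varepsilon=0$. We obtain
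\begin{equation}\label{orth}
\big\langle g,\ (\bar r-\bar p)(\bar r-\bar q)\,a/\bar r\big\rangle=0\quad(a\in\mA_3),\qquad\langle g,\ 1/\bar r\rangle=0 .
\end{equation}
Let $Z=\{x:\bar r(x)\notin\{\bar p,\bar q\}\}$. If $Z$ were empty, $\bar r$ would take exactly two values. The second equation in \eqref{orth} would then make $g$ orthogonal to a nonconstant indicator function, contrary to \eqref{nondeg}. If some $x\in Z$ lay outside the affine span of $Z\setminus\{x\}$, the first equation would give $g(x)=0$, again contrary to \eqref{nondeg}. Hence either $|Z|\ge5$, or $Z$ consists of four coplanar vertices.

Suppose that $\bar p\ne\bar q$. By \eqref{pq}, $\ord u_*$ is negative where $\bar r=\bar p$, positive where $\bar r=\bar q$, and zero on $Z$. On these three sets $\lc A$ equals $\lc u_*$, $1$ and $1+\lc u_*$, respectively. Now $\lc u_*$ is a product function whose values on $Z$ lie in $\K_0$, and $Z$ spans at least a plane. So $\lc u_*$ has transcendence degree at most one over $\K_0$, and hence so does $\lc A$.

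Suppose that $\bar p=\bar q$, and put $\tau=\ord(q-p)>0$. By \eqref{pq}, $\ord A=\tau$ on $Z$, and $\ord A<\tau$ on the complement of $Z$, which is nonempty. Extend $u_*$ to $\Z^3$ by its defining formula. The points where $\ord(1+u_*)\ge\tau$ form a coset of a subgroup of $\Z^3$. Any five vertices of the cube include two adjacent ones, and project along that edge onto at least three vertices of a square. So their differences generate $\Z^3$, and $|Z|\ge5$ is impossible.

Thus $Z$ is a face or a diagonal rectangle. It is the zero set of an integer affine function $\ell$ with values in $\{0,\pm1\}$ on the cube. If $\ell(x)=\ell(x')$, then $x-x'$ is an integer combination of differences of points of $Z$, so $u_*(x')=u_*(x)\{1+O(\varepsilon^\tau)\}$. Since $\ord A<\tau$ outside $Z$, it follows that $\lc A$ is constant on each of the sets $\ell=1$ and $\ell=-1$. On $Z$ it is a constant multiple of $1/(\bar r-\bar p)$. Multiplication by a product function of the form $\beta\beta'^{\,\ell(x)}$ makes two of these at most three constants equal to one. At most one constant remains, which proves the assertion.

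\medskip
\noindent\emph{Step 5: conclusion.} The nine parameters $(\lambda,u,v)$ are algebraically independent, and $\K_0$ has transcendence degree at most $6$. By Step 3, $v$ therefore has transcendence degree at least $3$ over $\K_0$. By K2 the same is true of $[1+v]$. Let $A_1',A_2'$ be the functions $A$ belonging to $u_1',u_2'$. Restricting \eqref{second} to $x_4=0$ gives
$$[\lc A_1']\,[\lc A_2']=[1+u]\,[1+v].$$
So one factor on the left, say the second, has transcendence degree at least two over $\K_0$. By Step 4, the ratio $\bar r$ of $u_2'$ is constant. Dividing the two facets of \eqref{second} then shows that the ratio $\bar r$ of $u_1'$ equals $r_1$. By Step 3, after a flip if necessary, $u_1'$ tends to $u_1$ as $\varepsilon\to0$.

It follows from \eqref{second} that $\chi(1+u_2')$ tends to $1+v$ on both facets. Write $\chi=\beta^{x_4}\chi_0(x)$ and $u_2'=\mu'^{\,x_4}v'(x)$. By K2, the map $(\chi_0,v')\mapsto\chi_0(1+v')$ has an invertible $8\times8$ Jacobian at $(1,v)$. Hensel's lemma gives a decomposition of $\chi_0(1+v')$ whose terms tend to $1$ and $v$, and by K1 it is the only decomposition. After a flip, then, $\chi_0\to1$ and $v'\to v$. On the other facet $\beta+\beta\mu'v'\to1+v$. Since $v$ is not constant, $\beta\to1$ and $\mu'\to1$.

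Thus $(\chi,u_1',u_2')$ and $(1,u_1,u_2)$ have the same limit and the same image under $\Phi$. By Step 1, the Jacobian of $\Phi$ has full column rank $15$ at this limit. The uniqueness part of Hensel's lemma shows that the two points are equal. This contradicts the choice of $(u_1',u_2')$ and completes the proof.\ \rule{0.5em}{0.5em}

\end{document}
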